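\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Ergodicity of convolution operators]{Ergodicity of convolution operators: short proofs of the theorems of Galindo and Jord\'a}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a bounded measure on a locally compact group $G$. Galindo and Jord\'a characterized, for several classes of measures, when convolution by $\mu$ is mean ergodic or uniformly mean ergodic on $L^p(G)$. We give short proofs of their two main theorems from textbook facts. The argument also shows that their spectral criterion for operator-normal measures holds without amenability.
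\end{abstract}

\maketitle

\section{Introduction}

The Ces\`aro means $T_{[n]}=\frac1n(T+\dots+T^n)$ of a contraction on a Hilbert space converge strongly. This is the mean ergodic theorem, which goes back to von Neumann. A bounded operator on a Banach space is called \emph{weakly mean ergodic}, \emph{mean ergodic} or \emph{uniformly mean ergodic} according as its means converge in the weak operator, strong operator or norm topology.

Galindo and Jord\'a \cite{GJ} studied these properties for the operators $\lambda_p(\mu)f=\mu*f$ on $L^p(G)$. Their most delicate assertion is that, under suitable hypotheses, the means converge in norm as soon as $1$ is isolated in the spectrum. This does not follow from positivity and contractivity alone: Gregosiewicz \cite{Gr} has constructed a stochastic matrix on $\ell^1$ that has spectrum $\{1\}$ and is not the identity.

The proof in \cite{GJ} passes from $L^p$ to $L^2$ by Herz's theorem on convolution operators of amenable groups \cite{He71}. It returns to $L^p$ by the Dunford--Lin theorem \cite{Du,Lin} and an extension theorem for vector-valued holomorphic functions \cite{GE}. Other parts use Lotz's theorem on operators on $L^\infty$ \cite{Lo}, a theorem on fixed points from \cite{NSSS}, and a reduction to subgroups based on pseudomeasures and Herz's restriction theorem \cite{He73}.

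Among later papers, the closest is that of Galindo, Jord\'a and Rodr\'iguez-Arenas \cite{GJR}. For $p=1$ and probability measures on compact groups, they remove the normality hypothesis and relate uniform ergodicity to the nonsingularity of a power of $\mu$, using Fourier--Stieltjes transforms and quasi-compactness. The holomorphic extension argument is adapted to Fourier algebras in \cite{GJR2}, and Cohen and Lin \cite{CL} apply the criterion of \cite{GJ} on the circle.

\subsection{Results and outline of the proofs}

Throughout, $G$ is an arbitrary locally compact group. For $\mu\in M(G)$, let $H_\mu$ be the closed subgroup generated by the support of $\mu$. As in \cite{GJ}, $\mu$ is called \emph{operator-normal} if $\mu*\mu^*=\mu^**\mu$. We state the two theorems in the generality they have in the body of \cite{GJ}, with the numbering of its arXiv version. They contain the Abelian case, since Abelian groups are amenable and all their measures are operator-normal.

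\begin{theorema}[{\cite[Theorems A, 4.3, 5.1 and 5.4]{GJ}}]
For $\mu\in M(G)$, label the following conditions:
\begin{itemize}
\item[(a)] $\lambda_p(\mu)$ is mean ergodic;
\item[(b)] $\lambda_p(\mu)$ is power bounded;
\item[(c)] $\norm{\mu}\le1$.
\end{itemize}
\begin{enumerate}
\item For operator-normal $\mu$ and $p=2$, we have \textup{(a)}$\Leftrightarrow$\textup{(b)}.
\item For positive $\mu$ supported in a closed amenable subgroup and $1<p<\infty$, we have \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Leftrightarrow$\textup{(c)}.
\item For positive $\mu$ with $H_\mu$ compact and $p=1$, we have \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Leftrightarrow$\textup{(c)}.
\end{enumerate}
In these three cases, \textup{(a)} is also equivalent to weak mean ergodicity, to boundedness of the Ces\`aro means, and to $\norm{\lambda_p(\mu)}\le1$. In addition:
\begin{enumerate}[resume]
\item A positive $\mu$ satisfies \textup{(c)} if and only if its Ces\`aro means converge vaguely. If $\mu$ is positive and $H_\mu$ is not compact, $\lambda_1(\mu)$ is mean ergodic if and only if $\norm{\mu}<1$.
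\end{enumerate}
\end{theorema}

\begin{theoremb}[{\cite[Theorems B, 4.6, 6.1 and 6.3]{GJ}}]
Let $\mu\in M(G)$ be operator-normal. The conditions
\begin{itemize}
\item[(a)] $\lambda_p(\mu)$ is uniformly mean ergodic,
\item[(b)] $\lambda_p(\mu)$ is a contraction whose spectrum does not accumulate at $1$,
\end{itemize}
are equivalent in each of these cases:
\begin{enumerate}
\item $p=2$;
\item $1<p<\infty$ and $\mu$ is positive and supported in a closed amenable subgroup;
\item $p\in\{1,\infty\}$ and $\mu$ is positive.
\end{enumerate}
In case \textup{(3)} they are also equivalent to each of the following:
\begin{itemize}
\item[(c)] $\lambda_\infty(\mu)$ is mean ergodic;
\item[(d)] either $\norm{\mu}<1$, or else $\norm{\mu}=1$, $H_\mu$ is compact and the spectrum $\sigma(\mu)$ of $\mu$ in $M(G)$ does not accumulate at $1$.
\end{itemize}
\end{theoremb}

We use no result of \cite{GJ} and none of the theorems listed above as ingredients of its proof. Three observations take their place.

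First, there is no need to compare the spectra on $L^p$ and $L^2$, or to move any operator from one space to the other. It is enough to move a single vector, and a local average does that (Theorem \ref{spectral}). The underlying principle comes from local spectral theory. If the quasinilpotent part of $zI-T$ equals its kernel, an isolated spectral point $z$ is a simple pole, and this equality can be pulled back along an injective intertwining map; see Oudghiri \cite{Ou} and Aiena and Villafa\~ne \cite{AV}. What we add is the use of local averages as a separating family of such maps. For isolated points on Abelian groups, see also Zafran \cite[Lemma 2.2]{Za}.

Second, mean ergodicity on $L^\infty(G)$, tested on a lower semicontinuous function, forces the singular parts of the means of $\mu$ to tend to zero. This replaces Lotz's theorem (Theorem \ref{infty}).

Third, almost invariant measures on a subgroup give almost invariant functions on $G$, so no restriction theory is required (Lemma \ref{radius}).

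The proofs are in Sections \ref{sec:pre}--\ref{sec:ume}. Section \ref{sec:limits} is not part of them; it shows that amenability cannot be removed from Theorem B(2).

\section{Preliminaries}\label{sec:pre}

Apart from basic measure theory, functional analysis and properties of convolution, we quote only the four classical facts stated in this section.

\subsection{Ergodic operators}
The notation $T_{[n]}$ is also used for measures and for complex numbers. We write $\sigma(T)$ for the spectrum and $r(T)$ for the spectral radius. One has
\begin{equation}\label{ident}
\frac{T^n}{n}=T_{[n]}-\frac{n-1}{n}T_{[n-1]},\qquad (I-T)T_{[n]}=\frac{T-T^{n+1}}{n}.
\end{equation}

\begin{lemma}\label{necessary}
Let $T$ be an element of a complex unital Banach algebra.
\begin{enumerate}
\item If $(T_{[n]})_n$ is bounded, then $r(T)\le1$.
\item If $(T_{[n]})_n$ converges in norm, then $\norm{T^n}/n\to0$ and $\sigma(T)$ does not accumulate at $1$.
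\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ident}, $\norm{T^n}$ is $O(n)$ in (1) and $o(n)$ in (2). In both cases $r(T)\le1$. For $z\in\sigma(T)$ we have $|z_{[n]}-z_{[m]}|\le\norm{T_{[n]}-T_{[m]}}$, so in (2) the polynomials $z_{[n]}$ converge uniformly on $\sigma(T)$. Their pointwise limit on the closed unit disc is the indicator function of $\{1\}$, which must therefore be continuous on $\sigma(T)$.
\end{proof}

\begin{fact}[Mean ergodic theorem, {\cite[Section 1.1]{Kr}}]\label{vN}
If $T$ is a contraction on a Hilbert space, $T_{[n]}$ converges strongly to the orthogonal projection onto $\ker(I-T)$.
\end{fact}

\begin{fact}[Riesz decomposition, {\cite[Section VII.3]{DS}}]\label{riesz}
Let $T$ be a bounded operator on a complex Banach space $X$ such that $\sigma(T)$ does not accumulate at $1$. Then $X=X_0\oplus X_1$, where $X_0$ and $X_1$ are closed invariant subspaces, possibly zero, $I-T$ is invertible on $X_1$, and $\norm{(I-T)^nx}^{1/n}\to0$ for all $x\in X_0$.
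\end{fact}

\subsection{Convolution operators}
The spaces $L^p(G)$ refer to a left Haar measure $m$, and $L^\infty(G)$ is the dual of $L^1(G)$. The vague topology is the weak$^*$ topology of $M(G)=C_0(G)^*$. We put
\[
\lambda_p(\mu)f(s)=(\mu*f)(s)=\int f(x^{-1}s)\,d\mu(x),\qquad \mu^*(E)=\overline{\mu(E^{-1})}.
\]
Each $\lambda_p$ is an injective contractive homomorphism on $M(G)$, and $\lambda_1$ and $\lambda_\infty$ are isometric. With $\ip{f,g}=\int f\bar g\,dm$, we have
\begin{equation}\label{adjoint}
\ip{\mu*f,g}=\ip{f,\mu^**g}\qquad\bigl(f\in L^p(G),\ g\in L^{p'}(G),\ \tfrac1p+\tfrac1{p'}=1\bigr).
\end{equation}
For $f,g\in L^2(G)$, the \emph{coefficient} $x\mapsto\ip{\delta_x*f,g}$ lies in $C_0(G)$, and its integral against $\mu$ is $\ip{\mu*f,g}$. Since $\lambda_2$ is injective, the coefficients span a dense subspace of $C_0(G)$.

\begin{fact}[{\cite[Theorem IV.8.6]{DS}}]\label{wsc}
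Every weakly Cauchy sequence in $L^1(G)$ is weakly convergent.
\end{fact}

\subsection{Amenable groups}
We use amenability through one of its standard equivalent definitions.

\begin{fact}[Reiter's condition, {\cite[Section 3.2]{Gl}}]\label{reiter}
Let $H$ be an amenable locally compact group. For each compact $K\subseteq H$ and each $\varepsilon>0$ there is a probability measure $\nu\in M(H)$ such that $\norm{\delta_x*\nu-\nu}\le\varepsilon$ for all $x\in K$.
\end{fact}

\section{Operator-normal measures}\label{sec:normal}

The next theorem is \cite[Theorem 4.10]{GJ} without the hypothesis that $H_\mu$ be amenable.

\begin{theorem}\label{spectral}
Let $\mu\in M(G)$ be operator-normal and let $1\le p\le\infty$. Then $T=\lambda_p(\mu)$ is uniformly mean ergodic if and only if $\norm{T^n}/n\to0$ and $\sigma(T)$ does not accumulate at $1$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{necessary}. For sufficiency we may assume that $p\le2$: by \eqref{adjoint}, neither the hypotheses nor the conclusion change when $(\mu,p)$ is replaced by $(\mu^*,p')$.

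Write $L^p(G)=X_0\oplus X_1$ as in Fact \ref{riesz}. On $X_1$ the means $T_{[n]}=(I-T)^{-1}(T-T^{n+1})/n$ tend to $0$ in norm. It is therefore enough to show that $T=I$ on $X_0$.

For a compact neighbourhood $V$ of the identity $e$, consider the local average
\[
A_Vf(s)=\frac1{m(V)}\int_V f(sy)\,dm(y).
\]
As an average of right translations, $A_V$ is bounded on $L^p(G)$ and commutes with $T$, and $A_Vf\to f$ in $L^p(G)$ as $V$ shrinks to $e$. H\"older's inequality gives $\norm{A_Vf}_\infty\le m(V)^{-1/p}\norm{f}_p$. Since $p\le2$, these two bounds imply that $\norm{A_Vf}_2\le C_V\norm{f}_p$ for some constant $C_V$.

Let $f\in X_0$, $h=A_Vf$ and $N=I-\lambda_2(\mu)$. Then
\begin{equation}\label{decay}
\norm{N^nh}_2^{1/n}=\norm{A_V(I-T)^nf}_2^{1/n}\le\bigl(C_V\norm{(I-T)^nf}_p\bigr)^{1/n}\longrightarrow0.
\end{equation}
The operator $N$ is normal, so every $u\in L^2(G)$ satisfies
\[
\norm{Nu}_2^2\le\norm{N^*Nu}_2\norm{u}_2=\norm{N^2u}_2\norm{u}_2.
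\]
If $Nh$ were nonzero, the ratios $\norm{N^{n+1}h}_2/\norm{N^nh}_2$ would thus be positive and nondecreasing, contrary to \eqref{decay}. Hence $A_V(I-T)f=Nh=0$. Letting $V$ shrink, we get $Tf=f$.
\end{proof}

\section{Mean ergodicity for positive measures}\label{sec:me}

\subsection{The spectral radius}
The following lemma is known \cite{BC}. Its proof is the usual passage from $L^1$ to $L^p$ in Reiter's condition, carried out directly on $G$.

\begin{lemma}\label{radius}
Let $\mu\in M(G)$ be positive. If $p\in\{1,\infty\}$, or if $1<p<\infty$ and $\mu$ is supported in a closed amenable subgroup $H$, then
\[
r(\lambda_p(\mu))=\norm{\lambda_p(\mu)}=\norm{\mu}.
\]
\end{lemma}

\begin{proof}
For $p\in\{1,\infty\}$ we have $\norm{\lambda_p(\mu)^n}=\norm{\mu^n}=\norm{\mu}^n$.

In the other case, take $K$, $\varepsilon$ and $\nu$ as in Fact \ref{reiter}, and regard $\nu$ as a measure on $G$. Let $u\in L^1(G)$ be a probability density and put $f=(\nu*u)^{1/p}$, a unit vector of $L^p(G)$. As $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$,
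\[
\norm{\delta_x*f-f}_p^p\le\norm{(\delta_x*\nu-\nu)*u}_1\le\varepsilon\qquad(x\in K).
\]
Therefore
\[
\bigl\lVert\mu*f-\norm{\mu}f\bigr\rVert_p\le\int\norm{\delta_x*f-f}_p\,d\mu(x)\le\varepsilon^{1/p}\norm{\mu}+2\mu(H\setminus K).
\]
The right-hand side can be made arbitrarily small, so $\norm{\mu}\in\sigma(\lambda_p(\mu))$.
\end{proof}

\subsection{The limit of the means}
The limit is also classical; see \cite{KI} for compact groups and \cite{De} for noncompact ones. We read it off from the case $p=2$.

\begin{proposition}\label{limit}
Let $\mu\in M(G)$ be a probability measure and $H=H_\mu$. Let $\omega\in M(G)$ be the normalized Haar measure of $H$ if $H$ is compact, and let $\omega=0$ otherwise.
\begin{enumerate}
\item $\mu_{[n]}\to\omega$ vaguely, and $\lambda_p(\mu_{[n]})\to\lambda_p(\omega)$ strongly for $1<p<\infty$.
\item If $H$ is compact, then $\lambda_1(\mu_{[n]})\to\lambda_1(\omega)$ strongly.
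\item If $H$ is not compact, there is $f\in L^1(G)$ such that $(\mu_{[n]}*f)_n$ has no weak limit in $L^1(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f\in L^2(G)$ and $\mu*f=f$, then
\[
\int\norm{\delta_x*f-f}_2^2\,d\mu(x)=2\norm{f}_2^2-2\operatorname{Re}\ip{\mu*f,f}=0.
\]
The integrand is continuous, so the closed subgroup $\{x:\delta_x*f=f\}$ contains $\supp\mu$, and hence $H$. The fixed vectors of $\lambda_2(\mu)$ are thus exactly the $H$-invariant ones. If $H$ is compact, $\lambda_2(\omega)$ is the orthogonal projection onto them. If $H$ is not compact, $0$ is the only one, because the coefficient $\ip{\delta_x*f,f}$ vanishes at infinity and equals $\norm{f}_2^2$ on $H$. Fact \ref{vN} now gives strong convergence for $p=2$. Testing against coefficients gives vague convergence.

Let $f\in C_c(G)$. The functions $(\mu_{[n]}-\omega)*f$ are bounded in $L^1(G)$ and in $L^\infty(G)$, and they tend to $0$ in $L^2(G)$. By H\"older's inequality they tend to $0$ in $L^p(G)$ for $1<p<\infty$. If $H$ is compact, they all vanish off the compact set $H\supp f$, so they tend to $0$ in $L^1(G)$ too. Since $C_c(G)$ is dense, (1) and (2) follow.

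For (3), take $f\in C_c(G)$ with $\int f\,dm=1$. A weak limit of $(\mu_{[n]}*f)_n$ in $L^1(G)$ would have integral $1$. By (1) it would also annihilate $C_c(G)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $T=\lambda_p(\mu)$. In cases (1)--(3) we have $r(T)=\norm{T}$, by normality or by Lemma \ref{radius}. In cases (2) and (3) this number is $\norm{\mu}$.

If $T$ is power bounded or (weakly) mean ergodic, its means are bounded. Bounded means imply $\norm{T}\le1$, by Lemma \ref{necessary}. Conversely, suppose that $\norm{T}\le1$. Then $T$ is power bounded. It is mean ergodic by Fact \ref{vN} in case (1). In cases (2) and (3) it is mean ergodic by Proposition \ref{limit} if $\norm{\mu}=1$, and trivially if $\norm{\mu}<1$.

It remains to prove (4). If $\norm{\mu}<1$, then $\norm{\mu_{[n]}}\to0$. If $\norm{\mu}>1$, then $\norm{\lambda_1(\mu_{[n]})}=\norm{\mu_{[n]}}\ge\norm{\mu}^n/n\to\infty$, which excludes both vague and strong convergence. The case $\norm{\mu}=1$ is covered by Proposition \ref{limit}.
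\end{proof}

\section{Uniform mean ergodicity for positive measures}\label{sec:ume}

We now prove directly the case of Lotz's theorem \cite{Lo} that Theorem B requires; for Markov operators compare Horowitz \cite{Ho}. The test function in Step 2 is a variant of the large open sets of small measure familiar from the theory of invariant means \cite{Ru}. Step 3 is a form of the known principle that a nonsingular power yields norm convergence on a compact group, see \cite{Bh} and \cite[Theorem 4.7]{GJR}.

\begin{theorem}\label{infty}
Let $\mu\in M(G)$ be positive. If $\lambda_\infty(\mu)$ is mean ergodic, then $(\mu_{[n]})_n$ converges in the norm of $M(G)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{necessary} and \ref{radius}, $\norm{\mu}\le1$, and only the case $\norm{\mu}=1$ needs proof. Let $H$ and $\omega$ be as in Proposition \ref{limit}. They are the same for $\mu$ and for $\mu^*$, and $\omega^*=\omega$.

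\emph{Step 1: the limit.} By \eqref{adjoint}, the sequence $(\mu^*_{[n]}*g)_n$ is weakly Cauchy for each $g\in L^1(G)$. It converges weakly by Fact \ref{wsc}. Proposition \ref{limit} shows that $H$ is compact and that the limit is $\omega*g$. So \eqref{adjoint} identifies the strong limit of $\lambda_\infty(\mu_{[n]})$ as $\lambda_\infty(\omega)$.

\emph{Step 2: the singular parts.} Write $\mu_{[n]}=\alpha_n+\beta_n$ with $\alpha_n\ll\omega$ and $\beta_n\perp\omega$. We claim that $\norm{\beta_n}\to0$.

Fix $\varepsilon>0$. Choose compact sets $K_n\subseteq H$ with $\omega(K_n)=0$ and $\beta_n(K_n)\ge\norm{\beta_n}/2$. For fixed $n$, the functions $\varphi\in C_c(G)$ with $\mathbf 1_{K_n^{-1}}\le\varphi\le1$ form a downward directed family. By regularity,
\[
\inf_\varphi\,(\omega*\varphi)(s)=\omega(sK_n)=0\qquad(s\in G).
\]
Here the last equality holds by invariance if $s\in H$, and because $sK_n$ misses $H$ otherwise. The functions $\omega*\varphi$ belong to $C_c(G)$, so Dini's theorem provides a member $\varphi_n$ of the family with $\norm{\omega*\varphi_n}_\infty\le2^{-n}\varepsilon$.

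Put $f=\sup_n\varphi_n\in L^\infty(G)$, so that $\varphi_n\le f\le\sum_k\varphi_k$. Since $\mu_{[n]}*\varphi_n$ is continuous, its value at $e$ is at most its essential supremum. Using Step 1, we obtain
\[
\tfrac12\norm{\beta_n}\le(\mu_{[n]}*\varphi_n)(e)\le\norm{\mu_{[n]}*f}_\infty\longrightarrow\norm{\omega*f}_\infty\le\varepsilon.
\]
This proves the claim.

\emph{Step 3: norm convergence.} Let $\nu_n=\mu_{[n]}-\omega$. Since $\omega*\mu=\omega$,
\[
\norm{\nu_n-\nu_n*\mu^j}=\norm{\mu_{[n]}-\mu_{[n]}*\mu^j}\le 2j/n.
\]
Averaging over $1\le j\le k$ gives
\[
\norm{\nu_n}\le\frac{2k}{n}+\norm{\nu_n*\mu_{[k]}}\le\frac{2k}{n}+\norm{\nu_n*\alpha_k}+2\norm{\beta_k}.
\]
Now $\alpha_k\in L^1(H)$, so $\norm{\nu_n*\alpha_k}\to0$ as $n\to\infty$, by Proposition \ref{limit}(2) applied to the group $H$. Hence $\limsup_n\norm{\nu_n}\le2\norm{\beta_k}$ for every $k$, and Step 2 shows that $\norm{\nu_n}\to0$.
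\end{proof}

\begin{proof}[Proof of Theorem B]
In all three cases $T=\lambda_p(\mu)$ satisfies $r(T)=\norm{T}$, by normality or by Lemma \ref{radius}. So $\norm{T^n}/n\to0$ if and only if $\norm{T}\le1$, and (a)$\Leftrightarrow$(b) follows from Theorem \ref{spectral}.

Consider case (3). As $\lambda_1$ and $\lambda_\infty$ are isometric, (a) says, for either value of $p$, that $(\mu_{[n]})_n$ converges in $M(G)$. This implies (c), and the converse is Theorem \ref{infty}. It also implies (d), by parts (3) and (4) of Theorem A and by Lemma \ref{necessary} applied in $M(G)$. Finally, (d) implies (b) because $\sigma(\lambda_p(\mu))\subseteq\sigma(\mu)$.
\end{proof}

\section{The limits of Theorem B}\label{sec:limits}

By Theorem \ref{spectral}, the implication (b)$\Rightarrow$(a) of Theorem B holds for every operator-normal measure and every $p$. The converse can fail without amenability, even for positive measures. Thus the remark after Theorem B in \cite{GJ}, that normality can replace commutativity, has to be read with the amenability hypothesis of \cite[Theorem 6.1]{GJ}.

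\begin{example}
Let $1<p<\infty$, $p\ne2$. On some discrete group there is a finitely supported positive measure $\nu=\nu^*$ such that $\lambda_p(\nu)$ is uniformly mean ergodic and $\norm{\lambda_p(\nu)}>1$.
\end{example}

\begin{proof}
By duality we may take $p<2$. Let $G$ be the free product of $d+1$ groups of order two, with generators $s,s_1,\dots,s_d$ and word length $|\cdot|$. Put $\mu=\delta_s+d^{-1/p}\sum_i\delta_{s_i}$. Then $T=\lambda_p(\mu)=S+C+D$, where $S=\lambda_p(\delta_s)$ and
\[
C\delta_w=d^{-1/p}\sum_{i:\,|s_iw|>|w|}\delta_{s_iw},\qquad
D\delta_w=d^{-1/p}\sum_{i:\,|s_iw|<|w|}\delta_{s_iw}.
\]
The vectors $C\delta_w$ have disjoint supports and norm at most $1$, so $\norm{C}\le1$. H\"older's inequality gives $\norm{D}\le d^{1-2/p}$, which tends to $0$ as $d\to\infty$.

The operator $SC$ shifts the disjointly supported unit vectors $(SC)^k\delta_e$, $k\ge0$. Testing on long sums of them gives $\norm{S+C}=\norm{I+SC}=2$. On the other hand, $SCf$ is supported on words beginning with $s$, and $C^2f$ on words beginning with some $s_i$. Hence
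\[
\norm{(S+C)^2}\le\norm{I+CS}+\norm{SC+C^2}\le2+2^{1/p}<4.
\]
For large $d$ it follows that $r(T)\le\norm{T^2}^{1/2}<\norm{T}$. Choose $t>0$ with $t\,r(T)<1<t\norm{T}$ and let $\nu=t\mu$. Then $\norm{\lambda_p(\nu)}>1$, while the powers of $\lambda_p(\nu)$ tend to $0$ in norm.
\end{proof}

\end{document}
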